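\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the sharp systolic inequalities for invariant tight
contact forms on circle bundles over $\mathbb{S}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vialaret determined the optimal systolic inequality for invariant tight contact
forms on each non-trivial principal circle bundle over $\mathbb S^2$. We give a
short proof of his theorem, including the equality cases and the optimality of
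the constants. Dividing the contact form by its moment map gives a connection
whose curvature is an area form. Both the contact volume and the periods of the
relevant Reeb orbits are read off from the areas of the superlevel and sublevel
sets of the moment map. No surface of section is constructed, and no analysis
near the critical levels is needed.
\end{abstract}

\section{Introduction}

Let $M$ be a closed oriented three-manifold. A positive contact form on $M$ is a
one-form $\alpha$ for which $\alpha\wedge\dd\alpha$ is a positive volume form.
Its Reeb vector field $R$ spans the kernel of $\dd\alpha$ and is normalized by
$\alpha(R)=1$. One says that $\alpha$ is Zoll if the orbits of $R$ are all closed
and share the same minimal period.

\subsection{The systolic ratio of a contact form}

The systole $\sys(\alpha)$ is the least period of a closed Reeb orbit. Following
\cite{APB}, we compare it with the volume through the scale-invariant ratio
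\[
  \rho(\alpha)=\frac{\sys(\alpha)^2}{\vol(\alpha)},
  \qquad \vol(\alpha)=\int_M\alpha\wedge\dd\alpha .
\]
Zoll forms maximize $\rho$ locally \cite{ABHS18,AB}, but $\rho$ is unbounded
already among the tight contact forms on $\mathbb S^3$ \cite{ABHS18}. A circle
symmetry can restore a global bound. Sharp bounds of this kind were found for
spheres of revolution in \cite{ABHS21}, for rotationally symmetric spindle
orbifolds in \cite{LS}, and for invariant tight contact forms on circle bundles
over $\mathbb S^2$ in \cite{V1}. A non-sharp bound holds on all Seifert bundles
with non-zero Euler number \cite{V2}.

\subsection{Invariant tight contact forms and the main result}

\paragraph{Notations}
We set $\mathbb S^1=\mathbb R/\mathbb Z$. From now on
$\pi\colon M\to\mathbb S^2$ is a principal $\mathbb S^1$-bundle, and $\Theta$ is
the generator of the action. The base is oriented so that its orientation,
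followed by $\Theta$, gives that of $M$. A connection form is an invariant
one-form $\lambda$ with $\lambda(\Theta)=1$. Its curvature is the two-form
$\omega_\lambda$ on the base with $\dd\lambda=\pi^*\omega_\lambda$, and the Euler
number of the bundle is
\begin{equation}\label{eq:euler}
  e=-\int_{\mathbb S^2}\omega_\lambda=-\int_M\lambda\wedge\dd\lambda .
\end{equation}
The Hopf fibration thus has $e=-1$, as in \cite{V1}. The integer $e$ determines
the bundle up to orientation-preserving equivariant diffeomorphism. We denote by
$\Omega(e)$ the set of positive invariant contact forms on $M$ whose kernel is
tight.

As in \cite{V1}, the tightness assumption is used only through the following
topological fact.

\begin{thm}[Giroux {\cite[Section 4]{G}}]\label{thm:giroux}
Let $\alpha\in\Omega(e)$, and consider the set of points of $\mathbb S^2$ whose
fiber is tangent to $\ker\alpha$. This set is empty if $e<0$. It is non-empty and
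connected if $e>0$.
\end{thm}

Our purpose is to give a simpler proof of the main theorem of \cite{V1}.

\begin{thm}[Vialaret]\label{thm:main}
Let $e\neq0$.
\begin{itemize}
  \item If $e<0$ or $e\in\{1,2\}$, every $\alpha\in\Omega(e)$ satisfies
  \[
    \sys(\alpha)^2\leq\frac1{|e|}\vol(\alpha),
  \]
  and equality occurs exactly when $\alpha$ is Zoll.
  \item If $e>2$, every $\alpha\in\Omega(e)$ satisfies
  \[
    \sys(\alpha)^2<\frac12\vol(\alpha),
  \]
  and $\sup_{\Omega(e)}\rho=\frac12$.
\end{itemize}
\end{thm}

The theorem is applied in \cite{V1} to Finsler metrics of revolution, to the
contractible systole, and to Viterbo's conjecture for invariant convex domains in
$\mathbb R^4$. Further results on such domains can be found in \cite{MRV}.

\subsection{A sketch of the proof}

Let $K=\alpha(\Theta)$. Where $K\neq0$, the form $\alpha/K$ is a connection form,
its curvature $\omega$ is an area form, and $\vol(\alpha)=\int K^2\omega$. For
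$e<0$ this settles the question at once. That argument is known: it is
reproduced in \cite{V1}, where it is credited to a 2013 blog post of Hutchings
(see also \cite[Proposition 1.4]{GHR}).

For $e>0$, the only earlier proof we know of is that of \cite{V1}. It cuts
$\mathbb S^2$ into cylinders along the critical levels of $K$ and builds a
surface of section and a potential over each cylinder. The volume is expressed
as the sum of the integrals of these potentials. Their positivity, summed over
each level, is then derived from a differential inequality, by an induction over
the critical values and a perturbation to the case of isolated critical points.

Our observation is that the connection $\alpha/K$ makes all of this unnecessary,
even though it is singular along $\{K=0\}$. Suppose that $\sys(\alpha)=1$.
\begin{itemize}
  \item We use a single potential $J(k)$, the integral of $\alpha$ along the
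  circle $\{K=k\}$, lifted by one fixed section, for $|k|<1$. For $k>0$, Stokes'
  theorem says that $J(k)/k$ is the $\omega$-area of $\{K\geq k\}$, and there is
  a similar formula for $k<0$. Positivity is then automatic, and the relation
  with the volume is Fubini's theorem.
  \item This potential is smooth at $k=0$, where the one in \cite{V1} has a
  corner. One lower bound for $qJ(k)+pk$ then covers all $e>0$, and smoothness at
  $0$ is what excludes equality for $e>2$.
  \item For $e>2$, almost optimal forms are given by a closed formula instead of
  a gluing construction. Up to scale, they degenerate to the same singular model
  as the examples of \cite{V1}, which are related there to
  \cite[Section 3]{LS}.
\end{itemize}

The idea of finding a short orbit at the minimum of a generating function
bounded below by $|k|$ is not ours. It comes from \cite{ABHS21} and was adapted
to the present setting in \cite{V1}. Lemmas \ref{lem:critical} and
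\ref{lem:closed} and Proposition \ref{prop:bound} are versions of steps in these
papers. Lemma \ref{lem:area} has a precursor in \cite{ABHS21}, where the boundary
value of the generating function is written as an integral over a superlevel set
of the Clairaut function. We prove all these statements in full.

\section{Generalities on \texorpdfstring{$\mathbb S^1$}{S1}-invariant contact
forms}

Let $e\neq0$ and $\alpha\in\Omega(e)$. The moment map $K=\alpha(\Theta)$ is
invariant, and we regard it as a function on $\mathbb S^2$. Its zero set is the
set described in Theorem \ref{thm:giroux}.

\begin{lemma}\label{lem:critical}
If $x$ is a critical point of $K$, then $K(x)\neq0$ and the fiber over $x$ is a
Reeb orbit of minimal period $|K(x)|$.
\end{lemma}

\begin{proof}
By Cartan's formula, $\dd K=-\iota_\Theta\dd\alpha$. Over $x$ the vector $\Theta$
therefore lies in $\ker\dd\alpha$, so that $\Theta=K(x)R$.
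\end{proof}

In particular closed Reeb orbits exist, and after rescaling $\alpha$ \emph{we
assume throughout that $\sys(\alpha)=1$}, except in Proposition
\ref{prop:optimal}. Then $K$ has no critical value in $]-1,1[$.

\begin{definition}
We write $\omega$ for the curvature of the connection form $\alpha/K$, defined
over $\{K\neq0\}$. For $k>0$ we set
\[
  A_+(k)=\int_{\{K\geq k\}}\omega,\qquad A_-(k)=\int_{\{K\leq-k\}}\omega .
\]
\end{definition}

\begin{lemma}\label{lem:volume}
The form $\omega$ is a positive area form on $\{K\neq0\}$, and
\[
  \vol(\alpha)=\int_{\{K\neq0\}}K^2\omega
  =\int_0^\infty 2k\,\bigl(A_+(k)+A_-(k)\bigr)\,\dd k .
\]
\end{lemma}

\begin{proof}
With $\lambda=\alpha/K$ we have
$\alpha\wedge\dd\alpha=K^2\lambda\wedge\pi^*\omega$, so $\omega$ is positive. The
regular level $\{K=0\}$ has measure zero, and integration along the fibers gives
the first equality. For the second, write $K^2=\int_0^{|K|}2k\,\dd k$ and
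exchange the two integrals.
\end{proof}

The next lemma is classical. It gives the ``if'' part of the equality statement
in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:zoll}
If $\alpha$ is Zoll, then $\vol(\alpha)=|e|$.
\end{lemma}

\begin{proof}
The Reeb flow is a second free $\mathbb S^1$-action on $M$. It has $\alpha$ as a
connection form, so its Euler number is $-\vol(\alpha)$. By the Gysin sequence,
if a principal circle bundle over a closed oriented surface has Euler number
$m\neq0$, the torsion subgroup of $H_1$ of its total space has order $|m|$. Apply
this to both actions.
\end{proof}

\begin{prop}\label{prop:negative}
If $e<0$, then $\vol(\alpha)\geq|e|$, and equality implies that $\alpha$ is Zoll.
\end{prop}

\begin{proof}
By Theorem \ref{thm:giroux}, $K$ has no zero. The minimum of $|K|$ is then
attained at a critical point of $K$, so $|K|\geq1$. Lemma \ref{lem:volume} and
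\eqref{eq:euler} give $\vol(\alpha)\geq\int_{\mathbb S^2}\omega=|e|$. Equality
forces $|K|\equiv1$, and then every fiber is a Reeb orbit of minimal period $1$
by Lemma \ref{lem:critical}.
\end{proof}

\section{A smooth potential}

In this section $e>0$.

\subsection{A decomposition of the contact form}

Let $B=\{|K|<1\}\subset\mathbb S^2$. The map $K\colon B\to\,]-1,1[$ is a proper
submersion, and its zero set is one circle by Theorem \ref{thm:giroux}. By
Ehresmann's theorem, $B$ is an annulus with coordinates
$(k,\theta)\in\,]-1,1[\,\times\mathbb S^1$ in which $K=k$. We choose the
direction of $\theta$ so that it orients each circle $C_k=\{K=k\}$ as the
boundary of $\{K\geq k\}$.

Let $x_0$ be a point where $K$ is minimal, so that $K(x_0)\leq-1$. Trivialize the
bundle over the disk $\mathbb S^2\setminus\{x_0\}$, with fiber coordinate
$t\in\mathbb S^1$ and $\Theta=\partial_t$. By invariance,
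\[
  \alpha=K\,\dd t+\beta
\]
for a one-form $\beta$ on this disk. Our potential is the smooth function
\[
  J\colon\,]-1,1[\,\to\mathbb R,\qquad J(k)=\int_{C_k}\beta .
\]

\subsection{Properties of the potential}

The values of $J$ measure areas, and its slopes detect closed orbits.

\begin{lemma}\label{lem:area}
For $0<k<1$, we have $J(k)=kA_+(k)$ and $J(-k)=kA_-(k)+ek$.
\end{lemma}

\begin{proof}
On $\{K\geq k\}$ we have $\omega=\dd(\beta/K)$, so $A_+(k)=J(k)/k$ by Stokes'
theorem.

Next, let $\chi$ be a smooth function on $\mathbb S^2$ which is supported in
$\{K<0\}$ and equals $1$ on $\{K\leq-k\}$. The form $\dd t+\chi\beta/K$ agrees
with $\alpha/K$ over $\{K\leq-k\}\setminus\{x_0\}$, so it extends to a connection
form on all of $M$. By \eqref{eq:euler} and Stokes' theorem,
\[
  -e=A_-(k)+\int_{\{K\geq-k\}}\dd(\chi\beta/K)=A_-(k)-\frac{J(-k)}k .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:closed}
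Let $p,q$ be positive integers. If $J'(k)=-p/q$, then every Reeb orbit over $C_k$
is closed, with minimal period at most $|qJ(k)+pk|$.
\end{lemma}

\begin{proof}
On $B$, write $\beta=P\,\dd\theta+Q\,\dd k$ and $b=\partial_kP-\partial_\theta Q$.
Then
\[
  J'(k)=\int_0^1b(k,\theta)\,\dd\theta
  \qquad\text{and}\qquad
  \dd\alpha=\dd k\wedge(\dd t+b\,\dd\theta).
\]
Hence $R$ is a nowhere vanishing multiple of $\partial_\theta-b\,\partial_t$.
Follow the latter field from any point over $C_k$ until $\theta$ has made $q$
turns. The coordinate $k$ stays constant, and $t$ increases by $-qJ'(k)=p$, so
the curve closes up. The integral of $\alpha=k\,\dd t+\beta$ along it is
$pk+qJ(k)$. Up to sign, this is the time the Reeb flow takes to traverse it.
\end{proof}

Together, the two lemmas bound $J$ from below.

\begin{prop}\label{prop:bound}
Let $p,q$ be positive integers with $p<qe$. Then
\[
  qJ(k)+pk\geq1\qquad\text{for all }k\in\,]-1,1[.
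\]
\end{prop}

\begin{proof}
Set $G(k)=qJ(k)+pk$. Since $A_\pm\geq0$, Lemma \ref{lem:area} gives $G(k)\geq pk$
and $G(-k)\geq(qe-p)k$ for $0<k<1$. Thus $G(k)\geq|k|$ on $]-1,1[$. Suppose that
$G$ takes a value $a<1$. The set $\{G\leq a\}$ is a closed subset of $[-a,a]$, so
$G$ attains its minimum at some $k_0\in\,]-1,1[$. There $J'(k_0)=-p/q$ and
$0\leq G(k_0)<1$. Lemma \ref{lem:closed} yields a closed Reeb orbit of period
less than $1$, contradicting $\sys(\alpha)=1$.
\end{proof}

\section{Proof of the main result}

We begin with the examples showing that the constant $\frac12$ cannot be
improved.

\begin{prop}\label{prop:optimal}
For $e>2$ and small $\varepsilon>0$, there are forms
$\alpha_\varepsilon\in\Omega(e)$ with $\sys(\alpha_\varepsilon)\geq1$ and
$\lim_{\varepsilon\to0}\vol(\alpha_\varepsilon)=2$.
\end{prop}

\begin{proof}
On $\mathbb C^2$, write $z_j=|z_j|\exp(2\pi i\theta_j)$, $u=\pi|z_1|^2$ and
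$v=\pi|z_2|^2$. The standard Liouville form is
$\lambda_0=u\,\dd\theta_1+v\,\dd\theta_2$. Put $c=\frac12-\frac1e\in\,]0,\frac12[$
and
\[
  H_\varepsilon(u,v)=\frac{u+v}2-c\sqrt{(u-v)^2+\varepsilon^2(u+v)^2},
\]
where $\varepsilon>0$ is so small that $2c\sqrt{1+\varepsilon^2}<1$. This function
is smooth and positive on $\mathbb C^2\setminus\{0\}$, and homogeneous of degree
one in $(u,v)$. Hence $S_\varepsilon=\{H_\varepsilon=1\}$ is a star-shaped sphere,
on which $\lambda_0$ defines the standard contact structure. This structure is
tight \cite{B}. The Reeb flow preserves $u$ and $v$, and satisfies
$\dot\theta_1=\partial_uH_\varepsilon$ and $\dot\theta_2=\partial_vH_\varepsilon$.

The circle action $(z_1,z_2)\mapsto(\zeta z_1,\bar\zeta z_2)$, $|\zeta|=1$,
preserves $S_\varepsilon$ and $\lambda_0$. Its Euler number is $+1$, because
conjugating $z_2$ reverses the orientation and turns it into the Hopf action. The
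quotient of $S_\varepsilon$ by the $e$-th roots of unity is therefore a principal
circle bundle over $\mathbb S^2$ with Euler number $e$. The form
$\alpha_\varepsilon$ induced by $\lambda_0$ is tight, since an overtwisted disk
would lift to $S_\varepsilon$. So $\alpha_\varepsilon\in\Omega(e)$.

The circles $\{u=0\}$ and $\{v=0\}$ project to Reeb orbits of minimal period
$1/(eH_\varepsilon(1,0))$. This is at least $1$, as
$H_\varepsilon(1,0)\leq\frac12-c=\frac1e$. Away from these circles, the angle
$\theta_1+\theta_2\in\mathbb S^1$ descends to the quotient. Along each Reeb orbit
it turns at the constant speed
\[
  \partial_uH_\varepsilon+\partial_vH_\varepsilon
  =1-\frac{2c\,\varepsilon^2(u+v)}{\sqrt{(u-v)^2+\varepsilon^2(u+v)^2}}
  \ \in\ [1-2c\varepsilon,1]\ \subset\ ]0,1].
\]
No such orbit can close before time $1$. Thus $\sys(\alpha_\varepsilon)\geq1$.

By Stokes' theorem, $\vol(\alpha_\varepsilon)$ is $\frac2e$ times the area of the
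planar region $\{u,v\geq0,\ H_\varepsilon\leq1\}$. As $\varepsilon\to0$, these
regions decrease to the quadrilateral with vertices $(0,0)$, $(e,0)$, $(1,1)$,
$(0,e)$, whose area is $e$. Hence $\vol(\alpha_\varepsilon)\to2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $e<0$ follows from Proposition \ref{prop:negative} and Lemma
\ref{lem:zoll}. Let $e>0$, and let $\alpha\in\Omega(e)$ with $\sys(\alpha)=1$.
Take $q=2$ if $e=1$, and $q=1$ if $e\geq2$. As $qe\geq2$, Proposition
\ref{prop:bound} applies with $p=1$ and with $p=qe-1$. Combined with Lemma
\ref{lem:area}, it gives for $0<k<1$
\begin{equation}\label{eq:two}
\begin{aligned}
  qkA_+(k)&=qJ(k)\geq1-k,\\
  qkA_-(k)&=qJ(-k)-qek\geq1+(qe-1)k-qek=1-k.
\end{aligned}
\end{equation}
By Lemma \ref{lem:volume},
\begin{equation}\label{eq:final}
  \vol(\alpha)\geq\int_0^12k\,\bigl(A_+(k)+A_-(k)\bigr)\,\dd k
  \geq\frac4q\int_0^1(1-k)\,\dd k=\frac2q=\min(e,2).
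\end{equation}

Suppose now that $\vol(\alpha)=\min(e,2)$. By continuity, both lines of
\eqref{eq:two} are equalities for all $k\in\,]0,1[$. This means that
\[
  qJ(k)=1-k\ \text{ for }0<k<1,\qquad
  qJ(k)=1-(qe-1)k\ \text{ for }-1<k<0 .
\]
Since $J$ is smooth at $0$, we get $qe=2$, that is, $e\in\{1,2\}$. Moreover
$qJ(k)+k\equiv1$. By Lemma \ref{lem:closed}, every Reeb orbit over $B$ is closed
with minimal period at most $1$, hence exactly $1$. Equality in the first step of
\eqref{eq:final} shows that $A_\pm$ vanish almost everywhere on $]1,\infty[$, so
$|K|\leq1$ because $\omega$ is positive. Each point outside $B$ is thus an
extremum of $K$ with $|K|=1$, and its fiber is a Reeb orbit of minimal period $1$
by Lemma \ref{lem:critical}. Therefore $\alpha$ is Zoll.

For $e\in\{1,2\}$, this proves the inequality and shows that equality implies
that $\alpha$ is Zoll. The converse is Lemma \ref{lem:zoll}. For $e>2$, it proves
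that $\rho<\frac12$ on $\Omega(e)$, and Proposition \ref{prop:optimal} shows that
the supremum is $\frac12$.
\end{proof}

\end{document}
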